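\documentclass[oneside]{amsart}
\usepackage[a4paper, tmargin=1in, bmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue, linktocpage=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}^1}
\newcommand{\aff}{\mathbb{A}^1}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\db}[1]{\mathbf{D}^{b}(#1)}
\newcommand{\dperf}[1]{\mathbf{D}^{\mathrm{perf}}(#1)}
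\newcommand{\sod}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\thick}{thick}

\begin{document}

\title[Categorical absorption of curves and compound $A_n$ singularities]{Categorical Absorption of Non-Reduced Curves and Compound $A_n$ Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the projective curves, with arbitrary singularities and nilpotents, whose singularities are absorbed by non-positively graded dg algebras with finite dimensional cohomology. They are the curves with $H^1(\OO)=0$ and the curves with a morphism $f$ to a smooth curve such that $\mathbf{R}f_*\OO=\OO$. We also show that a compound $A_n$ singularity $xy=h(s,u)$, isolated or not, can be absorbed in this way on some projective threefold if and only if $h=s^au^b$ in suitable coordinates. Both results extend a theorem of Varshney, which treats one curve and one threefold with $h=s^2u$. Finally, we prove that the absorption given by a contraction to a smooth curve is a deformation absorption for every smoothing, which answers a question of Varshney.
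\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

When a complex projective scheme $X$ is singular, its bounded derived category $\db{X}$ is strictly larger than the category $\dperf{X}$ of perfect complexes. Kuznetsov and Shinder \cite{KS23} proposed to confine the difference to one component of a semiorthogonal decomposition. An admissible subcategory $\cP$ is a \textit{categorical absorption of singularities} if
\[
\db{X}=\sod{\cP,\cB},\qquad \cB\subset\dperf{X}.
\]
We call $\cB$ the \textit{complement}. Since $\cP=\db{X}$ is always allowed, one must ask either that $\cB$ is non-trivial or that $\cP$ is small. In the examples below, smallness takes the following form.

\begin{defn}\label{def:finite}
An absorption $\cP$ is \textsf{finite} if $\cP=\sod{\cP_1,\dots,\cP_l}$, where each $\cP_i$ is admissible in $\db{X}$ and $\cP_i\simeq\db{A_i}$ for a dg algebra $A_i$ whose cohomology is finite dimensional and vanishes in positive degrees. It is of \textsf{Kawamata type} if the $A_i$ are concentrated in degree zero.
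\end{defn}

The condition on degrees is needed, because $\db{X}\simeq\db{A}$ whenever $A$ is the dg endomorphism algebra of a generator of $\dperf{X}$. For Gorenstein varieties the second notion is that of \cite{KPS21}.

Finite absorptions have been constructed for nodal chains and trees of rational curves \cite{Bur04,KPS21}, for many surfaces with cyclic quotient singularities \cite{KKS22}, for many nodal varieties \cite{KS23}, and for cones over certain Fano varieties \cite{KP26}. There are also obstructions. Kalck, Pavic and Shinder used the group $K_{-1}$ to decide which nodal curves with rational components, and which blow-ups of smooth threefolds along them, have a decomposition of Kawamata type \cite[Theorem 1.4]{KPS21}. Kalck, Klapproth and Pavic showed that on a Gorenstein variety of odd dimension with such a decomposition, every ADE singularity is a node, as is every isolated threefold singularity with a small resolution \cite{KKP24}.

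The singularities just mentioned are isolated. Our starting point is Varshney's non-isolated example \cite{Var24}. Let
\[
\fC_n:=\{s^nu=0\}\subset\pp_{s:t}\times\pp_{u:v}.
\]
The blow-up of $(\pp)^3$ along $\fC_2$ has the singularity $xy=s^2u$. The main theorem of \cite{Var24} gives an absorption on $\fC_2$ and on this threefold, generated by an object $P$ with $\Ext^\bullet(P,P)\cong\CC[\epsilon,\theta]$, where $\deg\epsilon=1$ and $\deg\theta=2$. Two general results also produce non-reduced examples: Jiang's projectivization formula \cite[\S 7]{Jia22} applies to all the curves $\fC_n$, and Van den Bergh's tilting bundles \cite{VdB04} exist on all curves with $H^1(\OO)=0$.

\subsection{Results and structure}

We determine how far the theorem of \cite{Var24} extends, among all curves and among all compound $A_n$ singularities. A \textit{curve} will be any connected projective scheme of dimension one. It may be reducible, non-reduced or non-Gorenstein, and may have embedded points. Following \cite{KS23}, an \textit{antiresolution} of $X$ is a projective morphism $f:X\to Y$ to a smooth variety with $\mathbf{R}f_*\OO_X=\OO_Y$. If $X$ is a curve, then $Y$ is a point or a smooth curve.

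\begin{thm}[=\ref{thm:curves}]
Let $C$ be a curve.
\begin{enumerate}
\item $C$ has a finite absorption if and only if $H^1(\OO_C)=0$ or $C$ has an antiresolution.
\item $C$ has an absorption, finite or not, whose complement has non-zero Euler form if and only if $C$ has an antiresolution.
\item $C$ has an absorption of Kawamata type if and only if $H^1(\OO_C)=0$ or $C$ is smooth.
\end{enumerate}
\end{thm}

The criterion is numerical. By Lemma \ref{lemma:retraction}, an antiresolution exists exactly when $h^0(\OO_C)=1$ and $h^1(\OO_C)$ is either zero or the geometric genus of a component of multiplicity one. The condition on the Euler form in (2) holds as soon as the complement contains an exceptional object or the derived category of a smooth projective variety.

For an antiresolution $f$ of a curve, the absorbing category is generated by the sheaves $\OO_E(-1)$ on the contracted components $E$. In Section \ref{sec:existence} we identify it with $\db{A}$ for a dg algebra $A$ with cohomology in degrees $-1$ and $0$. For $\fC_2$ this recovers the algebra $\CC[\epsilon,\theta]$.

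The main work lies in the converse statements. Section \ref{sec:obstructions} gives obstructions from the map $K_0\to G_0$, from the group $NK_0$, and from rigidity. We apply them to curves in Section \ref{sec:curves} and to higher dimensions in Section \ref{sec:threefolds}.

\begin{thm}[=\ref{thm:local}]
Let $m\geq0$ and let $h\in\CC[[s,u]]$ be a non-zero non-unit. The singularity
\[
x_1y_1+\dots+x_my_m=h(s,u)
\]
occurs on a projective scheme with a finite absorption if and only if $h=s^au^b$ in suitable coordinates. The same holds for absorptions of Kawamata type.
\end{thm}

The case $m=1$ covers every compound $A_n$ threefold singularity. In particular the node is the only isolated one that can be absorbed, whether or not a small resolution exists. We also have a global statement for the construction used in \cite{Var24}. Its first part removes the nodal hypothesis from \cite[Theorem 1.4]{KPS21}.

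\begin{thm}[see \ref{thm:blowup}]
Let $C$ be a curve.
\begin{enumerate}
\item Suppose that $C$ has rational components and is a local complete intersection in a smooth projective threefold $B$. Then $\Bl_CB$ has a finite absorption if and only if $H^1(\OO_C)=0$.
\item Suppose that $C$ is locally planar. Then $\Bl_CB$ has a finite absorption for every smooth projective threefold $B\supset C$ if and only if $C$ has one.
\end{enumerate}
\end{thm}

The last section of \cite{Var24} leaves open whether $P$ generates an admissible subcategory on every smoothing of $\fC_2$. In Section \ref{sec:smoothing} we show that it does, in the following generality.

\begin{thm}[=\ref{thm:smoothing}]
Let $f:C\to Y$ be an antiresolution of a curve with $\dim Y=1$, and let $\fX$ be any smoothing of $C$, possibly with singular total space. The pushforward of $\ker f_*$ generates an admissible subcategory $\cQ\subset\db{\fX}$. Moreover ${}^\perp\cQ\subset\dperf{\fX}$, and $\cQ\simeq\db{\Lambda}$ for a finite dimensional algebra $\Lambda$.
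\end{thm}

We leave three questions open. We do not know whether a curve can have an absorption whose complement is non-zero but has zero Euler form. For curves with irrational components we do not decide the existence of a finite absorption on each individual blow-up (see Remark \ref{rem:dependence}). Compound singularities of types $D$ and $E$ are not treated.

\subsubsection*{Notation and Conventions}
\begin{enumerate}
\item The base field is $\CC$. Categories and functors are $\CC$-linear, and $f_*$, $f^*$, $\otimes$ are derived.
\item For a dg algebra $A$, the category $\db{A}$ consists of the dg modules with finite dimensional total cohomology. The smallest thick subcategory containing an object $G$ is $\thick(G)$.
\item The components $C_i$ of a curve $C$ carry the reduced structure. We write $\nu_i:\widetilde{C}_i\to C$ for the normalisation of $C_i$ and $g_i$ for its genus, and call $C_i$ \textit{irrational} if $g_i>0$. The \textit{multiplicity} $m_i$ is the length of $\OO_C$ at the generic point of $C_i$.
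\item The rank of a perfect complex is the Euler characteristic of its fibre. It is constant on a connected scheme.
\end{enumerate}

\section{Preliminaries}

\subsection{Derived categories}

We will use that two semiorthogonal thick subcategories of an idempotent complete triangulated category generate a triangulated subcategory which is again thick; compare \cite[Lemma 2.2]{KPS21}.

\subsubsection{Antiresolutions}
Let $f:X\to Y$ be an antiresolution. Since $Y$ is smooth, $f^*$ and $f^!$ preserve bounded coherent complexes. They are fully faithful by the projection formula and by duality. As in \cite[\S1]{KS23}, we obtain
\begin{equation}\label{eq:antires}
\db{X}=\sod{\ker f_*,\,f^*\db{Y}}=\sod{f^!\db{Y},\,\ker f_*}.
\end{equation}
Thus $\ker f_*$ is an absorption with complement $f^*\db{Y}$.

\subsubsection{Blow-ups}\label{sec:blowup}
Let $M$ be a regular noetherian scheme and $Z\subset M$ a local complete intersection of codimension two. Let $\pi:X\to M$ be the blow-up, with exceptional divisor $j:D\to X$ and projection $p:D\to Z$. The functor $\Phi(F):=j_*(p^*F\otimes\OO_D(D))$ is fully faithful, and
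\begin{equation}\label{eq:blowup}
\db{X}=\sod{\Phi\db{Z},\pi^*\db{M}},\qquad
\dperf{X}=\sod{\Phi\dperf{Z},\pi^*\db{M}}.
\end{equation}
This is Orlov's formula; see \cite[\S6]{BS20} or \cite[Theorem 5.1]{KPS21} for singular centres. It is compatible with flat base change on $M$. On bounded above complexes, $\Phi$ has the left adjoint
\[
\Psi(F)=p_*\big(j^*F\otimes\OO_D(-D)\otimes\omega_{D/Z}\big)[1],
\]
which preserves perfect complexes and satisfies $\Psi\Phi\cong\mathrm{id}$.

If $M$ is a smooth projective variety, then $\Phi\db{Z}=\ker\pi_*$ is admissible by \eqref{eq:antires}. Hence $\Phi$ takes a finite absorption on $Z$ to a finite absorption on $X$ with the same algebras.

\subsection{$K$-theory}

We write $K_i(X)$ and $G_i(X)$ for the $K$-groups of $\dperf{X}$ and $\db{X}$. These categories and their subcategories carry their standard enhancements. By additivity, a semiorthogonal decomposition splits the $K$-groups into direct sums. In particular, if $\cB$ is the complement of an absorption, then
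\begin{equation}\label{eq:split}
\text{the composition } K_i(\cB)\to K_i(X)\to G_i(X)\text{ is injective.}
\end{equation}
An automorphism $\alpha$ of an object $V$ has a class $[V,\alpha]$ in $K_1$, and these classes are compatible with dg functors.

Let $NK_i(X)$ be the cokernel of the split injection $K_i(X)\to K_i(X\times\aff)$, and define $NK_i(X\text{ on }Z)$ in the same way with supports in a closed subscheme $Z$. For noetherian schemes we have the following facts \cite[6.8, 7.1, 7.4]{TT90}.
\begin{enumerate}
\item[(N1)] If $X$ is regular, then $NK_i(X)=0$ for all $i$.
\item[(N2)] There is a long exact sequence $\cdots\to NK_i(X\text{ on }Z)\to NK_i(X)\to NK_i(X\setminus Z)\to\cdots$.
\item[(N3)] If $X'\to X$ is flat and is an isomorphism over $Z$, then $NK_i(X\text{ on }Z)\cong NK_i(X'\text{ on }Z)$.
\end{enumerate}
Together they give:
\begin{enumerate}
\item[(N4)] If, in (N3), both $X\setminus Z$ and $X'\setminus Z$ are regular, then $NK_i(X)\cong NK_i(X')$.
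\end{enumerate}

\subsection{Curves}

Let $C$ be a curve. A map of coherent sheaves on $C$ whose cokernel has finite support is surjective on $H^1$. So we have surjections
\begin{equation}\label{eq:h1}
H^1(\OO_C)\to\bigoplus_iH^1(\OO_{C_i})\to\bigoplus_iH^1(\OO_{\widetilde{C}_i}).
\end{equation}
The group $\Pic^0(C)$ is a connected algebraic group with tangent space $H^1(\OO_C)$ \cite[Chapter 8]{BLR90}. Hence it surjects onto $\prod_i\Pic^0(\widetilde{C}_i)$. We say that $C$ has \textit{compact type} if $h^1(\OO_C)=\sum_ig_i$. Equivalently, this surjection has finite kernel, and in that case $\Pic^0(C)$ is an abelian variety.

\begin{lemma}\label{lemma:retraction}
\begin{enumerate}
\item If $C$ has compact type, then its components are smooth. For each component $C_0$ of multiplicity one there is a morphism $r:C\to C_0$ which is the identity on $C_0$.
\item $C$ has an antiresolution if and only if $h^0(\OO_C)=1$ and $h^1(\OO_C)$ is either zero or the geometric genus of a component of multiplicity one.
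\end{enumerate}
\end{lemma}
\begin{proof}
(1) Both maps in \eqref{eq:h1} are bijective. So the arithmetic and geometric genera of each $C_i$ agree, and $C_i$ is smooth.

The ideal $I$ of $C_0$ vanishes at the generic point of $C_0$. By the Artin--Rees lemma, a high power $I'$ of the annihilator of $I$ satisfies $I\cap I'=0$. Let $T=V(I')$. Its underlying set is $\supp I$, so $Z:=T\cap C_0$ is finite. We have an exact sequence
\[
0\to\OO_C\to\OO_{C_0}\oplus\OO_T\to\OO_Z\to0,
\]
and $C$ is obtained by gluing $C_0$ and $T$ along $Z$. Every $C_i$ lies in $C_0$ or in $T$, so the first map is injective on $H^1$. As $H^0(\OO_{C_0})$ consists of constants, it follows that $H^0(\OO_T)\to H^0(\OO_Z)$ is surjective. Thus $Z$ is a closed subscheme of the finite scheme $Z':=\Spec H^0(\OO_T)$. Since $C_0$ is smooth, the inclusion $Z\to C_0$ extends to $Z'$. The composition $T\to Z'\to C_0$ now glues with the identity of $C_0$ to give $r$.

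(2) An antiresolution preserves the cohomology of the structure sheaf. If its target is a curve, it is an isomorphism over the dense open set where it is finite. So the condition is necessary.

Conversely, if $h^0(\OO_C)=1$ and $h^1(\OO_C)=0$, we map $C$ to a point. Suppose that $h^0(\OO_C)=1$ and $h^1(\OO_C)=g_0$ with $m_0=1$. By \eqref{eq:h1}, the curve has compact type and $H^\bullet(I)=0$. The complex $r_*I$ has finite support and no hypercohomology, so it is zero. Therefore $r_*\OO_C=\OO_{C_0}$.
\end{proof}

\begin{lemma}\label{lemma:classes}
Let $V$ be a perfect complex of rank $\rho$ on $C$.
\begin{enumerate}
\item If $L$ is a line bundle and $\nu_i^*L^{m_i}$ is trivial for all $i$, then $[V\otimes L]=[V]$ in $G_0(C)$.
\item If $n\in H^0(\OO_C)$ is nilpotent, then the class $[V,1+n]\in K_1(C)$ maps to zero in $G_1(C)$. Its image in $K_1(\OO_{C,x})=\OO_{C,x}^\times$ is $(1+n)^\rho$ for every $x\in C$.
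\item If $\rho=0$, then $\chi(V,W)=0$ for every perfect complex $W$ of rank zero.
\end{enumerate}
\end{lemma}
\begin{proof}
In $G_0(C)$ we have $[\OO_C]=\sum_im_i\nu_{i*}[\OO_{\widetilde{C}_i}]+\zeta$, where $\zeta$ is a combination of classes of points. Multiplying by $[L]-1$ gives
\[
[L]-[\OO_C]=\sum_im_i\,\nu_{i*}\big([\nu_i^*L]-[\OO]\big)=\sum_i\nu_{i*}\big([\nu_i^*L^{m_i}]-[\OO]\big)=0,
\]
and multiplying this by $[V]$ proves (1). For (3), multiply the same expression for $[\OO_C]$ by $[V^\vee\otimes W]$. This class has rank and degree zero on each $\widetilde{C}_i$, so the claim follows from Riemann--Roch.

In (2), the class is the product of $[V]$ and $[1+n]\in K_1(C)$, which gives the last statement. In $G_0(C)$ the class $[V]$ is a pushforward from $C_{\mathrm{red}}$, where $1+n=1$. The projection formula then gives the first statement.
\end{proof}

\section{Absorption by contracting rational curves}\label{sec:existence}

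We begin with the positive results. Let $f:X\to\Spec R$ be a projective morphism of noetherian schemes with fibres of dimension at most one and $f_*\OO_X=R$. By \cite[\S3.2]{VdB04}, there is a vector bundle $\mathcal{T}$ on $X$ with $\db{X}\simeq\mathbf{D}^b(\operatorname{mod}\End\mathcal{T})$. Taking $R=H^0(\OO_C)$ gives the following.

\begin{prop}[Van den Bergh]\label{prop:vdb}
If $C$ is a curve with $H^1(\OO_C)=0$, then $\db{C}\simeq\db{\Lambda}$ for a finite dimensional algebra $\Lambda$.
\end{prop}

Next we describe the absorption \eqref{eq:antires}. The argument is modelled on the study of null categories in \cite{VdB04,BB22}, and $A$ is a version of the derived contraction algebra of \cite{Boo19}. We allow $Y$ to have any dimension, for use in Section \ref{sec:smoothing}.

\begin{prop}\label{prop:kernel}
Let $f:X\to Y$ be an antiresolution with $Y$ quasi-projective of dimension $d$. Suppose that $f$ contracts only finitely many integral curves $E_1,\dots,E_k$.
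\begin{enumerate}
\item Each $E_i$ is isomorphic to $\pp$, and $\ker f_*$ is generated as a triangulated category by the sheaves $\OO_{E_i}(-1)$.
\item Let $L$ be a relatively ample and relatively globally generated line bundle with $R^1f_*L=0$. Define $G$ by the triangle $G\to f^*f_*L\to L$, and let $A=\RHom(G,G)$. Then $H^\bullet(A)$ is finite dimensional and lies in degrees $[-d,0]$, and
\[
\RHom(G,-):\ker f_*\to\db{A}
\]
is an equivalence which is exact for the standard t-structures.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The fibres have dimension at most one, so the spectral sequence $R^pf_*\cH^q(F)\Rightarrow R^{p+q}f_*F$ degenerates. Hence $F$ lies in $\ker f_*$ if and only if its cohomology sheaves do. The sheaves in $\ker f_*$ therefore form an abelian subcategory $\cN$ of $\operatorname{Coh}X$. As $f$ is finite away from finitely many fibres, $\cN$ consists of the sheaves which are supported on these fibres and have no cohomology. A non-zero sheaf in $\cN$ is pure of dimension one, since it has no sections. Counting lengths at the generic points of the $E_i$ shows that $\cN$ has finite length.

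If $W$ is a closed subscheme supported on finitely many fibres, then $R^1f_*\OO_W$ is a quotient of $R^1f_*\OO_X=0$. So $H^1(\OO_W)=0$, and in particular $E_i\cong\pp$.

Let $N\in\cN$ be simple and let $x$ be a closed point of its support. As $N$ has depth one at $x$, there is a non-split extension
\[
0\to N\to N'\to\OO_x\to0.
\]
Then $H^0(N')\cong H^0(\OO_x)$. Let $\OO_W\subset N'$ be the subsheaf generated by a non-zero section. The intersection $\OO_W\cap N$ is the ideal of $x$ in $W$. It is non-zero because the extension does not split, and it has no cohomology because $h^0(\OO_W)=1$ and $h^1(\OO_W)=0$. By simplicity it equals $N$. Now $W$ contains some $E_i$ through $x$, so $N$ surjects onto $\OO_{E_i}(-x)\in\cN$. Hence $N\cong\OO_{E_i}(-1)$.

(2) The sheaf $f_*L$ has Tor-dimension at most $d$, and $f^*f_*L\to L$ is surjective on $\cH^0$. So $G\in\ker f_*$ has cohomology in degrees $[-d,0]$. Write $\Theta=\RHom(G,-)$. On $\ker f_*$ we have $\Theta=\RHom(L,-)[1]$, and so
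\[
\Theta(\OO_{E_i}(-1))=H^1\big(\pp,\OO(-1-L\cdot E_i)\big)
\]
is a non-zero finite dimensional space in degree zero. By (1), the functor $\Theta$ is t-exact, takes values in $\db{A}$, and kills no non-zero object. In particular
\begin{equation}\label{eq:cohomologyA}
H^j(A)=\Theta(\cH^jG),
\end{equation}
which gives the claim on $H^\bullet(A)$.

For $N\in\cN$, the exact functor $\Theta$ kills the cokernel of $\Hom(G,N)\otimes\cH^0G\to N$, so this map is surjective. We can therefore kill the top cohomology of any $F\in\ker f_*$ by a map from a sum of shifts of $G$. Repeating this gives maps $F_q\to F$ with $F_q\in\thick(G)$ and cone in degrees $\leq-q$. For $F'\in\ker f_*$ and $q\gg0$ we then have
\[
\Hom(F,F')=\Hom(F_q,F')=\Hom(\Theta F_q,\Theta F')=\Hom(\Theta F,\Theta F').
\]
So $\Theta$ is fully faithful. In the same way, any $U\in\db{A}$ receives maps $U_q\to U$ with cone in degrees $\leq-q$, where $U_q$ is an iterated extension of shifts of $A$. The objects $U_q$ lie in the image of $\Theta$. By t-exactness so do their truncations, and $U\cong\tau_{\geq2-q}U_q$ for $q\gg0$.
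\end{proof}

The next computation recovers the main theorem of \cite{Var24}, together with the Koszul dual description expected in \cite[\S3]{Var24}. The equivalence can also be deduced from \cite{Jia22}.

\begin{prop}\label{prop:example}
The projection $f:\fC_n\to\pp_{s:t}$ is an antiresolution, and
\[
\ker f_*\simeq\db{\CC[w,r]/(w^n,r^2)},\qquad\deg w=0,\quad\deg r=-1.
\]
\end{prop}
\begin{proof}
The ideal $\OO(-n,-1)$ of $\fC_n$ has zero pushforward to $\pp_{s:t}$, so $f$ is an antiresolution. Take $L=\OO(0,1)$, and work over the chart $t=1$, which contains the support of $G$. Then $f_*L$ is the cokernel of $(s^n,0):\OO\to\OO^{\oplus2}$. The Euler sequence gives
\[
G=\big[\OO\xrightarrow{\ \delta\ }\OO(0,-1)\big],\qquad\delta v=s^n,\quad\delta u=0.
\]
Let $T=\{s^n=0\}$ be the thick branch. We find $\cH^0G=\OO_T(-1)$ and $\cH^{-1}G=u\cdot\OO_T(-1)$. By \eqref{eq:cohomologyA}, both $H^0(A)$ and $H^{-1}(A)$ are isomorphic to $H^1(\OO_T(-2))\cong\CC[s]/s^n$ as modules over $\CC[s]$, which acts centrally. Thus $H^\bullet(A)\cong\CC[w,r]/(w^n,r^2)$.

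The complex $G$ is equivariant for the torus scaling $u$, so a \v{C}ech model of $A$ has an additional weight grading. Here $H^0(A)$ has weight zero and $H^{-1}(A)$ has the weight of $u$. The higher products of a minimal $A_\infty$-model can be chosen to preserve weight. They lower degree, and weight is a non-zero multiple of degree, so they vanish. Hence $A$ is formal.
\end{proof}

The generator $P$ of $\ker f_*$ corresponds to the simple module. So $\Ext^\bullet(P,P)$ is the tensor product of $\Ext^\bullet_{\CC[w]/w^n}(\CC,\CC)$ and $\CC[\theta]$, which is $\CC[\epsilon,\theta]$ when $n=2$.

\section{Obstructions to finite absorption}\label{sec:obstructions}

In this section $X$ is a projective scheme, and $\cP$ is a finite absorption on $X$ with complement $\cB$. Let $G_i\in\cP_i$ correspond to the free module $A_i$.

\begin{lemma}\label{lemma:silting}
The objects $G_i$ are perfect. For suitable integers $n_i$, the sum $G=\bigoplus_iG_i[n_i]$ satisfies
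\[
\Ext^{>0}(G,G)=0,\qquad\dperf{X}=\sod{\thick(G),\cB}.
\]
Every object of $\cP$ is supported on $\supp G$.
\end{lemma}
\begin{proof}
The inclusion of $\cP_i$ has a right adjoint, so $\Ext^\bullet(G_i,F)$ is finite dimensional for all $F\in\db{X}$. Taking $F=\OO_x$ for all closed points $x$ shows that $G_i$ is perfect. We have $\Ext^{>0}(G_i,G_i)=0$, and $\Ext^\bullet(G_j,G_i)=0$ for $j>i$. So $n_1\ll\dots\ll n_l$ gives the first equality.

Let $P\in\cP_i$. Killing top cohomology repeatedly in $\db{A_i}$ gives a sequence $P_1\to P_2\to\cdots$ in $\thick(G_i)$ with compatible maps to $P$, such that the cone of $P_q\to P$ is an iterated extension of objects $S[j]$ with $j\geq q$ and $S$ a simple $H^0(A_i)$-module. There are finitely many such $S$, and each is a bounded complex on $X$. Hence the cone has cohomology sheaves in degrees $\leq c-q$ for a constant $c$. It follows that $P$ is the homotopy colimit of the $P_q$ in $\mathbf{D}_{\mathrm{qc}}(X)$. This proves the claim on supports.

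It also shows that an object of $\mathbf{D}_{\mathrm{qc}}(X)$ which is right orthogonal to $\cB$ and to all shifts of $G$ is right orthogonal to $\db{X}$, and is therefore zero. By \cite[Theorems 2.1.2 and 3.1.1]{BvdB03}, the thick subcategory generated by $G$ and $\cB$ is $\dperf{X}$.
\end{proof}

\begin{prop}\label{prop:obstructions}
\begin{enumerate}
\item The kernel of $K_0(X)\to G_0(X)$ is free abelian of finite rank.
\item $NK_0(X)=0$.
\item If $\gamma:\Gamma\to X$ is a morphism from a smooth curve with image in $\supp G$, then $\gamma^*:H^1(\OO_X)\to H^1(\OO_\Gamma)$ is zero.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\Lambda=\End(G)$, a finite dimensional algebra. Since $G$ has no positive self-extensions, $K_0(\thick(G))$ is the group $K_0(\Lambda)$ of finitely generated projective $\Lambda$-modules \cite[Theorems 4.3.2 and 5.3.1]{Bon10}. This is free of finite rank. The map in question is the direct sum of $K_0(\thick(G))\to K_0(\cP)$ and the identity of $K_0(\cB)$.

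(2) Let $p:X\times\aff\to X$ be the projection. For $\mathcal{A}\subset\db{X}$, let $\mathcal{A}[t]$ be the thick subcategory generated by $p^*\mathcal{A}$. We have $\dperf{X}[t]=\dperf{X\times\aff}$, since the pullback of an ample line bundle is ample.

We also have $\db{X}[t]=\db{X\times\aff}$, by noetherian induction. Indeed, by d\'evissage we may assume that $X$ is reduced. Let $U\subset X$ be a non-empty smooth affine open subset. Then $\db{U\times\aff}=\thick(\OO)$, and this is the quotient of $\db{X\times\aff}$ by the complexes supported on $(X\setminus U)\times\aff$. The latter lie in $\db{X}[t]$ by the inductive hypothesis.

Since $\Ext^\bullet(p^*F,p^*F')=\Ext^\bullet(F,F')[t]$, we obtain
\[
\db{X\times\aff}=\sod{\cP[t],\cB[t]},\qquad
\dperf{X\times\aff}=\sod{\thick(p^*G),\cB[t]}.
\]
The map $p^*$ is bijective on $G_0$ by homotopy invariance, and it respects the first decomposition. So $K_0(\cB)\to K_0(\cB[t])$ is bijective. On the remaining summand of $K_0(X)$, the result quoted in (1) identifies $p^*$ with $K_0(\Lambda)\to K_0(\Lambda[t])$. This is bijective too, because $K_0$ is unchanged on dividing by a nilpotent ideal and $\Lambda/\operatorname{rad}\Lambda$ is a product of matrix algebras.

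(3) Let $\alpha\in H^1(\OO_X)$. Then $\alpha\otimes\mathrm{id}_G\in\Ext^1(G,G)=0$, so $\gamma^*\alpha$ acts by zero on $\gamma^*G$. This complex has full support on a smooth curve, so it has a shift of a non-zero vector bundle $W$ as a direct summand. Taking the trace of $\gamma^*\alpha\otimes\mathrm{id}_W=0$ gives $\operatorname{rk}(W)\,\gamma^*\alpha=0$.
\end{proof}

For curves, the first condition has the following geometric meaning.

\begin{lemma}\label{lemma:cartan}
Let $C$ be a curve such that the kernel of $K_0(C)\to G_0(C)$ is free of finite rank. Then $C$ has compact type and its irrational components have multiplicity one.
\end{lemma}
\begin{proof}
Any line bundle has the form $L=\OO(Z-Z')$ for effective Cartier divisors $Z$ and $Z'$. So the class $[L]-1=[\OO_Z]-[\OO_{Z'}]$ is fixed by tensoring with line bundles. Hence $L\mapsto[L]-1$ is a homomorphism $\Pic(C)\to K_0(C)$, and the determinant shows that it is injective.

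Consider the surjections
\[
\Pic^0(C)\longrightarrow\prod_i\Pic^0(\widetilde{C}_i)\xrightarrow{\ (m_i)\ }\prod_i\Pic^0(\widetilde{C}_i).
\]
By Lemma \ref{lemma:classes}(1), the kernel of the composition embeds into a free abelian group of finite rank. It is a complex algebraic group, so it is trivial. Thus both maps are bijective. For the first this gives compact type, and for the second it gives $m_i=1$ whenever $g_i>0$.
\end{proof}

\section{The classification for curves}\label{sec:curves}

The key step is to recover an antiresolution from a single object of the complement. Nothing is assumed here about the absorbing category. The invariance under $\Pic^0$ in Step 2 is due to Kawatani and Okawa for smooth varieties \cite{KO15}. The use of the Fourier--Mukai transform in Step 4 follows Pirozhkov \cite{Pir23}, whose result was applied to nodal curves in the appendix to \cite{LS23}.

\begin{prop}\label{prop:rank}
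Let $C$ be a curve and $\db{C}=\sod{\cP,\cB}$ with $\cB\subset\dperf{C}$. If $\cB$ contains an object $V$ of rank $\rho\neq0$, then $C$ has an antiresolution.
\end{prop}
\begin{proof}
\textit{Step 1: $h^0(\OO_C)=1$.}
Let $n\in H^0(\OO_C)$ be nilpotent. The class $[V,1+n]\in K_1(\cB)$ maps to zero in $G_1(C)$ by Lemma \ref{lemma:classes}(2), so it is zero by \eqref{eq:split}. The same lemma then gives $(1+n)^\rho=1$. In characteristic zero this forces $n=0$. Since $C$ is connected, $H^0(\OO_C)=\CC$.

In particular there is a Poincar\'e bundle on $C\times J$, where $J=\Pic^0(C)$ \cite[\S8.1]{BLR90}.

\smallskip\noindent\textit{Step 2: $\cB\otimes L\subset\cB$ for all $L\in J$.}
The category $\db{C}$ is generated as a thick subcategory by one object, for instance the sum of the pushforwards of generators of the $\db{\widetilde{C}_i}$. Its projections $W_0$ and $P_0$ generate $\cB$ and $\cP$. The set
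\[
U=\{L\in J:\cB\otimes L\subset\cB\}=\{L\in J:H^\bullet(W_0^\vee\otimes P_0\otimes L^{-1})=0\}
\]
is open by semicontinuity. It contains $\OO_C$ and is closed under products. As $J$ is a connected algebraic group, $U=U\cdot U=J$.

\smallskip\noindent\textit{Step 3: $C$ has compact type.}
Let $L\in J$ be trivial on each $\widetilde{C}_i$. By Step 2 we can form $[V\otimes L]-[V]$ in $K_0(\cB)$. This class is zero by Lemma \ref{lemma:classes}(1) and \eqref{eq:split}. Taking determinants gives $L^\rho\cong\OO_C$. So the kernel of $J\to\prod_i\Pic^0(\widetilde{C}_i)$ is a complex algebraic group killed by $\rho$, and is therefore finite.

\smallskip\noindent\textit{Step 4: every $P\in\cP$ vanishes at the generic points of the irrational components.}
By Step 3, $J$ is an abelian variety. The Poincar\'e bundle, normalised at a point of $C$, defines a morphism $a:C\to\widehat{J}$ to the dual abelian variety such that $a^*:\Pic^0(\widehat{J})\to J$ is an isomorphism. Since $J$ surjects onto each $\Pic^0(\widetilde{C}_i)$, the morphism $a$ contracts no irrational component.

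By Step 2, the complex $a_*(V^\vee\otimes P)$ has no cohomology after twisting by any element of $\Pic^0(\widehat{J})$. So its Fourier--Mukai transform vanishes. That transform is an equivalence \cite[Theorem 2.2]{Muk81}, whence $a_*(V^\vee\otimes P)=0$. Now $a$ is finite over the complement of finitely many points, so $V^\vee\otimes P$ vanishes at the generic point of each irrational component. As $V$ has full support, so does $P$ vanish there, by Nakayama's lemma.

\smallskip\noindent\textit{Step 5: conclusion.}
If all components are rational, then $H^\bullet(\OO_C)=\CC$ by Steps 1 and 3, and we are done. Otherwise let $C_0$ be an irrational component with generic point $\eta$, and take the triangle
\[
W\to\OO_{C_0}\to P,\qquad W\in\cB,\quad P\in\cP.
\]
By Step 4, the residue field of the artinian ring $\OO_{C,\eta}$ is isomorphic to the perfect complex $W_\eta$. So this ring is regular, which means that $m_0=1$, and $W$ has rank one. If there were a second irrational component, $W$ would vanish at its generic point and would have rank zero. Hence $h^1(\OO_C)=g_0$, and Lemma \ref{lemma:retraction}(2) applies.
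\end{proof}

\begin{thm}\label{thm:curves}
Let $C$ be a curve.
\begin{enumerate}
\item $C$ has a finite absorption if and only if $H^1(\OO_C)=0$ or $C$ has an antiresolution.
\item $C$ has an absorption whose complement has non-zero Euler form if and only if $C$ has an antiresolution.
\item $C$ has an absorption of Kawamata type if and only if $H^1(\OO_C)=0$ or $C$ is smooth.
\end{enumerate}
\end{thm}
\begin{proof}
The conditions are sufficient by \eqref{eq:antires} and Propositions \ref{prop:vdb} and \ref{prop:kernel}; on a smooth curve we take $\cP=0$. Necessity in (2) follows from Lemma \ref{lemma:classes}(3) and Proposition \ref{prop:rank}.

Suppose now that $C$ has a finite absorption and $H^1(\OO_C)\neq0$. By Proposition \ref{prop:obstructions}(1) and Lemma \ref{lemma:cartan}, $C$ has compact type, so it has an irrational component $C_0$. By Proposition \ref{prop:obstructions}(3) and \eqref{eq:h1}, this component is not contained in $\supp G$. Lemma \ref{lemma:silting} shows that $\cP$ vanishes at its generic point. So the projection of $\OO_C$ to $\cB$ has rank one, and Proposition \ref{prop:rank} proves (1).

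We have also shown that the $G_i$ have rank zero. If the absorption is of Kawamata type, Lemma \ref{lemma:classes}(3) gives $\dim A_i=\chi(G_i,G_i)=0$ for all $i$. Then $\db{C}=\dperf{C}$, so $C$ is smooth. This proves (3).
\end{proof}

\section{Threefolds with compound $A_n$ singularities}\label{sec:threefolds}

\subsection{Local analysis}

By the splitting lemma, a compound $A_n$ singularity has an equation $xy=h(s,u)$ with $h$ of order $n+1$. It is isolated exactly when $h$ is reduced. To treat all $h$ together, we attach to a noetherian local ring $(R,\mathfrak{m})$ the group
\[
N(R):=\ker\big(NK_0(\Spec R)\to NK_0(\Spec R\setminus\{\mathfrak{m}\})\big).
\]

\begin{lemma}\label{lemma:localobstruction}
If a projective scheme $X$ has a finite absorption, then $N(\widehat{\OO}_{X,x})=0$ for every closed point $x$.
\end{lemma}
\begin{proof}
By (N2), an element of $N(\widehat{\OO}_{X,x})$ lifts to the group with supports at the closed point. By (N3), that group is $NK_0(X\text{ on }x)$. So the element is the restriction of a class in $NK_0(X)$, which is zero by Proposition \ref{prop:obstructions}(2).
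\end{proof}

The group $N(R)$ satisfies a form of Kn\"orrer periodicity.

\begin{lemma}\label{lemma:knorrer}
Let $S=\CC[[z_1,\dots,z_k]]$, let $h\in S$ be a non-zero non-unit, and put $R=S[[x,y]]/(xy-h)$. Then $N(R)\cong N(S/h)$.
\end{lemma}
\begin{proof}
Let $M=\Spec S[[x]]$, with closed point $o$. Let $\pi:X\to M$ be the blow-up of $Z=V(x,h)\cong\Spec S/h$. It is covered by the charts
\[
\Spec S[[x]][y]/(xy-h)\qquad\text{and}\qquad\Spec S[[x]][y']/(x-hy').
\]
The subscheme $Z'=V(x,y)$ of the first chart is a section of the exceptional divisor over $Z$, so it is closed in $X$. Let $o'$ be its closed point.

The ring $R$ is the $y$-adic completion of the first chart. Hence $\Spec R\to X$ is flat and is an isomorphism over $Z'$. Differentiating the equations with respect to $x$ and $y$ shows that $X$ and $\Spec R$ are regular outside $Z'$. Using (N4), and then \eqref{eq:blowup} with (N1), we get
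\begin{align*}
NK_0(\Spec R)&\cong NK_0(X)\cong NK_0(Z),\\
NK_0(\Spec R\setminus o')&\cong NK_0(X\setminus o')\cong NK_0(X\setminus\pi^{-1}(o))\cong NK_0(Z\setminus o).
\end{align*}
These isomorphisms are induced by pullbacks and by $\Phi$, so they commute with restriction from the first row to the second.
\end{proof}

\begin{lemma}\label{lemma:monomial}
Let $h\in\CC[[s,u]]$ be a non-zero non-unit and $Q=\CC[[s,u]]/h$. If $N(Q)=0$, then $h=s^au^b$ in suitable coordinates.
\end{lemma}
\begin{proof}
The punctured spectrum of $Q$ is the spectrum of an artinian ring, so its $NK_0$ vanishes. Hence $NK_0(\Spec Q)=0$, that is, $K_0(Q[t])=\mathbb{Z}$. Taking determinants gives
\[
\Pic(Q_{\mathrm{red}}[t])=\Pic(Q[t])=0.
\]
A reduced ring $R$ with $\Pic(R)=\Pic(R[t])$ is seminormal, by the theorem of Traverso and Swan \cite[Theorem 1]{Swa80}. So $Q_{\mathrm{red}}$ is the subring of its normalisation $\prod_{i=1}^e\CC[[t_i]]$ formed by the tuples with equal constant terms. This ring has embedding dimension $e$. Therefore $e\leq2$, and the reduced equation is $s$ or $su$ in suitable coordinates. Thus $h$ is a unit times $s^au^b$ with $a\geq1$. We remove the unit by multiplying $s$ by an $a$th root of it.
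\end{proof}

\subsection{Constructing the examples}

\begin{lemma}\label{lemma:realise}
For all $a\geq1$ and $b\geq0$ there is a curve $C$, a divisor on a smooth projective rational surface, which has a point with local equation $s^au^b$ and an antiresolution $C\to\pp$.
\end{lemma}
\begin{proof}
If $b=0$, take $\fC_a$. Otherwise let $d=\gcd(a,b)$, and blow up $\pp\times\pp$ at a general point of the branch $\{s=0\}$ of $\fC_d$. The total transform of $\fC_d$ then has a normal crossing with multiplicities $(d,d)$. Blowing up a crossing with multiplicities $(a',b')$ creates crossings with multiplicities $(a',a'+b')$ and $(a'+b',b')$. Running Euclid's algorithm backwards, we reach a birational morphism $\sigma:S\to\pp\times\pp$ such that $C:=\sigma^*\fC_d$ has a crossing with multiplicities $(a,b)$. The ideal $\sigma^*\OO(-d,-1)$ of $C$ has zero pushforward to $\pp_{s:t}$, so $C\to\pp_{s:t}$ is an antiresolution.
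\end{proof}

\begin{thm}\label{thm:local}
Let $m\geq0$, let $h\in\CC[[s,u]]$ be a non-zero non-unit, and put
\[
R=\CC[[x_1,y_1,\dots,x_m,y_m,s,u]]/(x_1y_1+\dots+x_my_m-h).
\]
The following are equivalent.
\begin{enumerate}
\item $R$ is the completed local ring of a closed point on a projective scheme with a finite absorption.
\item The same holds with an absorption of Kawamata type.
\item $h=s^au^b$ in suitable coordinates.
\end{enumerate}
If $m\geq1$, the scheme can be chosen to be a normal rational variety.
\end{thm}
\begin{proof}
Clearly (2) implies (1). If (1) holds, then $N(R)=0$ by Lemma \ref{lemma:localobstruction}. Applying Lemma \ref{lemma:knorrer} $m$ times and then Lemma \ref{lemma:monomial} gives (3).

Assume (3). Let $X_0$ be the curve of Lemma \ref{lemma:realise}, a divisor on a surface $M_0$. As $H^1(\OO_{X_0})=0$, it has an absorption of Kawamata type. Given a divisor $X_k$ on a smooth projective rational variety $M_k$, define
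\[
X_{k+1}:=\Bl_{X_k\times\{0\}}(M_k\times\pp).
\]
The centre is the intersection of two divisors, so $X_{k+1}$ is a divisor in a $\pp$-bundle $M_{k+1}$ over $M_k\times\pp$. Over a point of $X_k$ with equation $h'=0$ there is a point of $X_{k+1}$ with equation $xy=h'$, and all other points of $X_{k+1}$ are smooth. So $X_m$ has a point with completed local ring $R$. It has an absorption of Kawamata type by Section \ref{sec:blowup}. For $m\geq1$ it is a rational variety with hypersurface singularities along a locus of dimension at most one, and hence is normal.
\end{proof}

The same construction transports the smaller absorption $\ker(X_0\to\pp)_*$ to $X_m$. Its complement is then generated by derived categories of smooth projective varieties, as in \cite{Var24}.

\subsection{Blow-ups along curves}

We call a curve \textit{locally planar} if each of its completed local rings at closed points has the form $\CC[[s,u]]/h$.

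\begin{thm}\label{thm:blowup}
Let $C$ be a curve.
\begin{enumerate}
\item Let $C$ be a local complete intersection in a smooth projective threefold $B$, and let $X=\Bl_CB$. If $C$ has a finite absorption, then so does $X$. If $X$ has a finite absorption, then $C$ has compact type and its irrational components have multiplicity one.
\item In (1), suppose that all components of $C$ are rational. Then $X$ has a finite absorption if and only if it has one of Kawamata type, if and only if $H^1(\OO_C)=0$.
\item Let $C$ be locally planar. Then $\Bl_CB$ has a finite absorption for every smooth projective threefold $B\supset C$ if and only if $C$ has one.
\end{enumerate}
\end{thm}
\begin{proof}
The first claim of (1) was noted in Section \ref{sec:blowup}. By \eqref{eq:blowup}, the kernels of $K_0\to G_0$ for $X$ and for $C$ are isomorphic. So the second claim follows from Proposition \ref{prop:obstructions}(1) and Lemma \ref{lemma:cartan}. Part (2) follows from (1) and Proposition \ref{prop:vdb}.

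For (3), assume that all the blow-ups have finite absorptions. A locally planar curve on a smooth projective variety of dimension at least four lies on a smooth hypersurface section of large degree \cite[Theorem 7]{AK79}. By induction it lies on a smooth threefold inside that variety. In particular (1) applies to $C$. If all components are rational, we are done by Proposition \ref{prop:vdb}. Otherwise, fix an irrational component $C_0$ and a nilpotent $n\in H^0(\OO_C)$. By Lemma \ref{lemma:retraction}(2) and Theorem \ref{thm:curves}, it suffices to show that $C_0$ is the only irrational component and that $n=0$.

\smallskip\noindent\textit{Choice of the threefold.}
Lemma \ref{lemma:retraction}(1) gives a retraction $r_i:C\to C_i$ onto each irrational component. Choose a closed embedding $\Spec\CC[n]\subset C_0$, where $\CC[n]\subset H^0(\OO_C)$ is the subalgebra generated by $n$. Let $e:C\to C_0$ be the resulting morphism. Using a projective embedding together with $e$ and the $r_i$, we choose a smooth threefold
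\[
C\subset B\subset\mathbb{P}^N\times C_0\times\prod_{g_i>0}C_i.
\]
Then $e$ and the $r_i$ extend to $B$. We use the same letters for their compositions with $\pi:X=\Bl_CB\to B$.

Take a finite absorption $\db{X}=\sod{\cP,\cB}$, and let $G$ be as in Lemma \ref{lemma:silting}. A non-constant morphism of smooth curves is injective on $H^1(\OO)$. So by Proposition \ref{prop:obstructions}(3), the maps $e$ and $r_i$ take finitely many values on $\supp G$. In particular $\pi(\supp G)$ contains no irrational component of $C$. Therefore
\begin{equation}\label{eq:vanishing}
\Psi(P)\text{ vanishes at the generic point of each irrational component, for all }P\in\cP.
\end{equation}

\smallskip\noindent\textit{There is only one irrational component.}
Let $W$ be the projection of $\Phi(\OO_{C_0})$ to $\cB$. By \eqref{eq:vanishing}, the perfect complex $\Psi(W)$ agrees with $\OO_{C_0}$ at the generic point of each irrational component. So it has rank one, and there is no such component other than $C_0$.

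\smallskip\noindent\textit{The function $n$ is zero.}
Let $\Sigma=D\cup\supp G$, where $D$ is the exceptional divisor. The set $e(\Sigma)$ is finite. Choose an affine open subset of $C_0$ containing it, and a function there which restricts to $n$ on $\Spec\CC[n]$. Its pullback $\widetilde{n}$ is a function on a neighbourhood of $\Sigma$ with $\widetilde{n}|_D=p^*n$. Restriction to this neighbourhood is fully faithful on complexes supported on $\Sigma$, so $\widetilde{n}$ acts naturally on all such complexes.

Consider the triangle of perfect complexes
\[
V\to\Phi(\OO_C)\to P,\qquad V\in\cB,\quad P\in\cP.
\]
The automorphism $\Phi(1+n)$ of the middle term is $1+\widetilde{n}$. By naturality, its projection to $P$ is also $1+\widetilde{n}$. Its projection to $V$ has zero class in $K_1(\cB)$. Indeed, that class is the image of $[\OO_C,1+n]$ under $G_1(C)\to G_1(X)\to K_1(\cB)$, and Lemma \ref{lemma:classes}(2) applies. By additivity,
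\[
[\Phi(\OO_C),1+\widetilde{n}]=[P,1+\widetilde{n}]\quad\text{in }K_1(X).
\]
Applying $\Psi$ gives $[\OO_C,1+n]=[\Psi(P),1+n]$ in $K_1(C)$. But $\Psi(P)$ has rank zero by \eqref{eq:vanishing}. So Lemma \ref{lemma:classes}(2) gives $1+n=1$.
\end{proof}

\begin{remark}\label{rem:dependence}
In (3), ``every'' cannot be replaced by ``some''. Let $C\subset\mathbb{P}^3$ be the union of two elliptic curves meeting transversely at one point. It has no finite absorption by Theorem \ref{thm:curves}. However, $\Bl_C\mathbb{P}^3$ satisfies $H^{>0}(\OO)=0$ and has a single node, whose local class group is generated by a component of the exceptional divisor. Such a threefold has an absorption by $\db{\CC[r]/r^2}$ with $\deg r=-1$ \cite[\S6]{KS23}.
\end{remark}

\section{Deformation absorption for all smoothings}\label{sec:smoothing}

A \textit{smoothing} of a curve $C$ is a flat projective morphism $\phi:\fX\to T$ to a smooth one-dimensional variety, with a point $o\in T$ such that $\phi^{-1}(o)\cong C$ and the other fibres are smooth. As in \cite{Var24}, the total space may be singular; for $\fC_2$ it always is. Let $i:C\to\fX$ be the inclusion.

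\begin{thm}\label{thm:smoothing}
Let $f:C\to Y$ be an antiresolution with $\dim Y=1$, and let $\fX$ be a smoothing of $C$. The triangulated subcategory $\cQ\subset\db{\fX}$ generated by $i_*(\ker f_*)$ is admissible. Moreover ${}^\perp\cQ\subset\dperf{\fX}$, and $\cQ\simeq\db{\Lambda}$ for a finite dimensional algebra $\Lambda$.
\end{thm}
\begin{proof}
We first show that $T$ may be replaced by an \'etale neighbourhood $T'$ with a single point over $o$. Let $e:\fX'\to\fX$ be the base change, and define $\cQ'\subset\db{\fX'}$ in the same way as $\cQ$. The morphism $e$ is flat and is an isomorphism on each infinitesimal neighbourhood of $C$. Hence $e^*$ is bijective on $\Hom(F,F')$ whenever $F$ or $F'$ is supported on $C$. So $e^*$ identifies $\cQ$ with $\cQ'$. Composing $e^*$ with the adjoints for $\cQ'$ then gives adjoints for $\cQ$. Finally, $e^*$ sends ${}^\perp\cQ$ into ${}^\perp\cQ'$, perfectness is \'etale local, and $\fX\setminus C$ is smooth. Thus the theorem for $\fX'$ implies the theorem for $\fX$.

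Next we extend $f$ to the family. Let $g$ be the genus of $Y$. After shrinking $T$, the smooth fibres are connected of genus $g$. Choose $2g+1$ points of $C$ over the open set where $f$ is an isomorphism. The morphism $\phi$ is smooth at these points, so after an \'etale base change there are sections through them. The sum of these sections defines a line bundle $\cL$ on $\fX$, with $\cL|_C=f^*L_0$ and $\deg L_0=2g+1$.

On every fibre, each $\cL^k$ with $k\geq1$ is globally generated and has no $H^1$. So $\phi_*\cL^k$ is locally free and commutes with base change. A line bundle of degree $2g+1$ on a smooth curve of genus $g$ has a section ring generated in degree one \cite{Mum70}. It follows that
\[
\fY:=\operatorname{Proj}_T\Big(\OO_T\oplus\bigoplus_{k\geq1}\phi_*\cL^k\Big)
\]
is flat and projective over $T$, with central fibre $Y$ and with the same other fibres as $\fX$. In particular $\fY$ is a smooth surface. The natural morphism $\psi:\fX\to\fY$ restricts to $f$ over $o$ and is an isomorphism over $T\setminus o$. By base change, $\OO_\fY\to\psi_*\OO_\fX$ is an isomorphism on each fibre over $T$. Hence $\psi$ is an antiresolution.

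The curves contracted by $\psi$ are those contracted by $f$. So Proposition \ref{prop:kernel}(1), applied to both morphisms, gives $\cQ=\ker\psi_*$. By \eqref{eq:antires}, this category is admissible and ${}^\perp\cQ=\psi^*\db{\fY}$ consists of perfect complexes.

It remains to see that the algebra $A$ of Proposition \ref{prop:kernel}(2) for $\psi$ lies in degree zero. The sheaf $\psi_*L$ is flat over $T$ and invertible away from the central fibre, so it is torsion-free. It therefore has a resolution by two vector bundles on the smooth surface $\fY$. The map between them stays injective on $\fX$, since it is injective away from $C$ and $\fX$ is flat over $T$. So $G$ is a sheaf, and the claim follows from \eqref{eq:cohomologyA}.
\end{proof}

Taking $C=\fC_2$, we conclude that the object $P$ of \cite{Var24} provides a universal deformation absorption, and that $i_*P$ absorbs the singularities of the total space of every smoothing.

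\end{document}
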